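# Matrix algebras preserved by operators on C\*-algebras and a converse to the Arveson–Wittstock theorem

Claude

*Autonomous unpublished manuscript*

Let $\mathcal B$ be the algebra of all bounded operators on a separable infinite-dimensional Hilbert space. We prove that the identity of $\mathcal B$ factors through a bounded operator $T$ from a von Neumann algebra to a Banach space if and only if $T^*$ preserves the finite-dimensional trace classes uniformly (Theorem 2). This is a matricial counterpart of the theorems of Rosenthal [19] and Pfitzner [12], in which $\ell_\infty$ plays the part of $\mathcal B$. There is a version for arbitrary $C^*$-algebras, and a finite-dimensional version with the best possible order of dimension (Theorem 1). Neither normality nor complete boundedness of $T$ is assumed.

It follows that a complemented subspace of a von Neumann algebra either contains a complemented copy of $\mathcal B$ or has a dual with Pisier's property $(\alpha)$ (Theorem 3).

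The last application concerns the Arveson–Wittstock theorem, which Helemskii [7] derived from the extreme flatness of certain modules. We ask how far the extension property determines $\mathcal B$. The answer is that an operator space on a separable Hilbert space which has this property with some constant, and is isomorphic to $\mathcal B$ as a Banach space, is completely isomorphic to $\mathcal B$ (Theorem 4). We do not classify the remaining spaces with the extension property; see Remark 5.

## 0. Preliminaries

A *quantum space* is a complete operator space; see [4] for the standard facts. If a Banach space $Y$ has no specified quantization, we use the maximal one, in which the norm of $(y_{ij})$ is the supremum of $\|(\psi y_{ij})\|$ over all contractions $\psi:Y\to\mathcal B(H)$. The Arveson–Wittstock theorem says that completely bounded operators into $\mathcal B(H)$ extend from subspaces with the same cb-norm. An operator $S$ into $M_m$ satisfies $\|S\|_{cb}\le m\|S\|$.

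We write $S_1^n=M_n^*$, and $\|\cdot\|_p$ for the Schatten norms. The $c_0$-sum and the $\ell_\infty$-sum of $M_1,M_2,\dots$ are denoted by $\mathcal K_0$ and $\mathcal M$.

Let $T:A\to Y$ be an operator. A space $E$ *factors through $T$ with constant $C$* if $VTU=\mathbf 1_E$ for some operators with $\|U\|\|V\|\le C$. It factors *completely* if the same holds with cb-norms. We say that $T^*$ *preserves the $S_1^n$ uniformly* if there are $d>0$ and contractions $J_n:S_1^n\to Y^*$ with $\|T^*J_nw\|\ge d\|w\|$ for all $n$ and $w$.

Throughout, $A$ is a $C^*$-algebra. Operators are applied to matrices entrywise. For $x\in M_N(A)$ set $x^t=(x_{ji})$, $\operatorname{Tr}x=\sum x_{ii}\in A$, and
$$[x]=\max\{\|\operatorname{Tr}x^*x\|,\|\operatorname{Tr}xx^*\|\}^{1/2},\qquad [\![x]\!]=\max\{\|x\|,\|x^t\|,[x]\}.$$
Thus $[x]$ is the larger of the norms obtained by arranging all entries of $x$ in one column or in one row. It is invariant under transposition and under multiplication by scalar unitary matrices. Hence, for a scalar projection $p$ of rank $k$,
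$$\|px\|,\ \|xp\|\le\sqrt k\,[x].\tag{1}$$

A matrix $z\in M_N(A^*)$ acts on $M_N(A)$ by $z(x)=\sum z_{ij}(x_{ij})$. The dual norms are denoted by $\|z\|_*$, $[z]_*$ and $[\![z]\!]_*$. They have the following standard descriptions, in which $\pi$ runs over the representations of $A$.

- $\|z\|_*$ is the minimum of $\|(\xi_i)\|\|(\xi'_j)\|$ over the expressions $z_{ij}=\langle\pi(\cdot)\xi'_j,\xi_i\rangle$.
- $[z]_*$ is the minimum of $\|\xi\|\|(\xi_{ij})\|+\|\zeta\|\|(\zeta_{ij})\|$ over the expressions $z_{ij}=\langle\pi(\cdot)\xi,\xi_{ij}\rangle+\langle\pi(\cdot)\zeta_{ij},\zeta\rangle$.
- $[\![z]\!]_*$ is the minimum of $[z^0]_*+\|z^1\|_*+\|(z^2)^t\|_*$ over the decompositions $z=z^0+z^1+z^2$.

Let $\omega_{ij},\omega_i,\omega'_j$ be independent and uniformly distributed on the unit circle. For a matrix $z$ over a Banach space put
$$r_1(z)=\mathbb E\Big\|\sum\omega_{ij}z_{ij}\Big\|,\qquad r_2(z)=\mathbb E\Big\|\sum\omega_i\omega'_jz_{ij}\Big\|.$$
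We use the inequalities of Pisier, Lust-Piquard–Pisier and Haagerup–Pisier; see [5, Theorems 0.1, 0.2, 3.6 and (3.1)]. There is an absolute constant $\kappa\ge1$ such that every bounded operator $T$ between $C^*$-algebras satisfies
$$[Tx]\le\kappa\|T\|[x],\qquad [\![Tx]\!]\le\kappa\|T\|[\![x]\!],\tag{2}$$
and every $z\in M_N(A^*)$ satisfies
$$\kappa^{-1}[z]_*\le r_1(z)\le[z]_*,\qquad \kappa^{-1}[\![z]\!]_*\le r_2(z)\le[\![z]\!]_*.\tag{3}$$

For a Banach space $Z$, let $\alpha(Z)\le\infty$ be the least constant such that $r_1(z)\le\alpha(Z)r_2(z)$ for all matrices over $Z$. If $Z\subseteq A^*$, then $r_2\le\kappa r_1$ by (3). So for such spaces $\alpha(Z)<\infty$ means that the two averages are equivalent, which is Pisier's *property $(\alpha)$* [13].

The random $n\times n$ matrix $w=(\omega_{ij})$ has $\|w\|_2^2=n^2$ and $\mathbb E\|w\|_4^4\le2n^3$. Hölder's inequality gives
$$\mathbb E\|w\|_1\ge n^{3/2}/\sqrt2,\qquad\text{and hence}\qquad\alpha(S_1^n)\ge\sqrt{n/2}.\tag{4}$$

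Finally, we need two facts from probability. A *Gaussian* vector or matrix has independent standard complex Gaussian entries.

- *Chevet's inequality* [10, Theorem 3.20]. If $Z:\mathbb C^N\to H$ is an operator and $G$ is a Gaussian $N\times k$ matrix, then $\mathbb E\|ZG\|\le\sqrt2\,(\|Z\|_2+\sqrt k\,\|Z\|)$.
- *Concentration* [11, Chapter 5]. If a real function $F$ on $U(k)\times U(k)$ is $1$-Lipschitz for the Hilbert–Schmidt metric, then $\mathbb P(F>\mathbb EF+s)\le2e^{-c_0ks^2}$, where $c_0>0$ is absolute.

## 1. Gaussian compressions

In this section a matrix $x$ with $\|x\|\le1$ and small $[x]$ is converted into a completely bounded operator from a large matrix algebra into $A$. Gaussian vectors $g\in\mathbb C^N$ are regarded as columns over the unitization of $A$.

For $y\in M_N(A)$, the formula for fourth Gaussian moments gives
$$\mathbb E\,gg^*ygg^*=y+1\otimes\operatorname{Tr}y,\qquad \mathbb E(g^*yg)^2=(\operatorname{Tr}y)^2+\operatorname{Tr}(y^2).\tag{5}$$
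Consequently, if the $g_s$ are independent, $0\le y_s\le1$ and $\sum\|\operatorname{Tr}y_s\|\le1$, then
$$\mathbb E\Big(\sum g_s^*y_sg_s\Big)^2=\Big(\sum\operatorname{Tr}y_s\Big)^2+\sum\operatorname{Tr}(y_s^2)\le2.\tag{6}$$

**Proposition 1.** *Let $e\in M_N(A)$ satisfy $0\le e\le1$ and $\|\operatorname{Tr}e^2\|\le\delta\le1/k$. Let $g_1,\dots,g_k$ be independent Gaussian vectors. Let $D\ge0$ be a random element of $A$, independent of them, with $\mathbb ED^2\le2$. For $\varepsilon>0$ put*
$$Q=\sum_pg_p^*e^2g_p,\qquad a=\big(1+\varepsilon^2(D+Q)\big)^{-1},\qquad\Gamma=\frac1k\sum_pg_pag_p^*.$$
*Then, for every representation of $A$ on $H$ and every unit vector $\xi\in H^N$,*
$$\big(\mathbb E\|e\Gamma\xi-e\xi\|^2\big)^{1/2}\le\sqrt\delta+4\varepsilon.$$

◁ Put $y=e^2$, $Q_p=g_p^*yg_p$ and $\Lambda=D+Q$. The vector $e\Gamma\xi-e\xi$ is the average over $p$ of
$$(eg_pg_p^*\xi-e\xi)-eg_p(1-a)g_p^*\xi.$$
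By (5), the first term has mean square $\langle(1\otimes\operatorname{Tr}y)\xi,\xi\rangle\le\delta$. Since $Q_p\le\Lambda$ and $\Lambda(1-a)^2\le\varepsilon^2\Lambda^2/4$, the second term has norm at most $\frac\varepsilon2\|\Lambda g_p^*\xi\|$. It remains to show that the $L_2$-norm of $\Lambda g_p^*\xi$ is at most $8$.

The elements $D$ and $Q-Q_p$ are independent of $g_p$. By the hypothesis and (6), each contributes at most $\sqrt2$.

To treat $Q_p$, let $\gamma_i$ be the coordinates of $g_p$ and write
$$\bar\gamma_i\gamma_j\bar\gamma_l=\delta_{ij}\bar\gamma_l+\delta_{jl}\bar\gamma_i+w_{ijl}.$$
Wick's formula gives $\mathbb E\,w_{ijl}\bar w_{i'j'l'}=\delta_{jj'}(\delta_{ii'}\delta_{ll'}+\delta_{il'}\delta_{li'})$. We have
$$Q_pg_p^*\xi=(\operatorname{Tr}y)g_p^*\xi+g_p^*y\xi+\sum w_{ijl}\,y_{ij}\xi_l,$$
and $\sum\|y_{ij}\xi_l\|^2\le\|\operatorname{Tr}(y^2)\|\le\delta$. So this vector has $L_2$-norm at most $\delta+1+\sqrt{2\delta}<4$. ▷

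Now let $0<\varepsilon<1$, $\eta>0$, $k\in\mathbb N$ and $x\in M_N(A)$ satisfy
$$\|x\|\le1,\qquad[x]\le\eta,\qquad\varepsilon^{-6}\le k\le\varepsilon^4\eta^{-2}.\tag{7}$$
Using functional calculus, put $e=\min\{1,|x^*|/\varepsilon\}$ and $f=\min\{1,|x|/\varepsilon\}$. Then $exf=xf^2$, and
$$\|exf-x\|\le\varepsilon,\qquad\|\operatorname{Tr}e^2\|,\ \|\operatorname{Tr}f^2\|\le\eta^2/\varepsilon^2\le\varepsilon^2/k.\tag{8}$$

Take independent Gaussian vectors $g_1,\dots,g_k,g'_1,\dots,g'_k$, and elements $D,D'$ as in Proposition 1, independent of these vectors. (Until Section 3 one may take $D=D'=0$.) Form $Q,a,\Gamma$ from $e,g_p,D$. Form $Q',b,\Gamma'$ in the same way from $f,g'_q,D'$. The *random operator associated with $x$* is
$$\varphi:M_k\to A,\qquad\varphi(u)=\sum_{p,q}u_{pq}\,a\,g_p^*\,exf\,g'_q\,b.$$
If $r$ is the row $(ag_p^*e)_p$ and $s$ is the column $(fg'_qb)_q$, then
$$\varphi(u)=r(u\otimes x)s,\qquad rr^*=aQa,\qquad s^*s=bQ'b.\tag{9}$$
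In particular, $\|\varphi\|_{cb}\le\varepsilon^{-2}$.

For $z\in M_N(A^*)$ define $\hat z\in M_k(A^*)$ by $\hat z_{pq}(y)=z(g_p\,y\,g_q'^*)$, $y\in A$. We also regard $\hat z$ as an operator from $A$ to $M_k$. The normalized trace of an operator $S:M_k\to M_k$ is
$$\tau(S)=k^{-2}\sum_{p,q}S(e_{pq})_{pq},$$
where $e_{pq}$ are the matrix units.

**Proposition 2.** *If (7) holds and $z=z^0+z^1+z^2$, then*
$$\mathbb E\,|\tau(\hat z\varphi)-z^1(x)|\le40\varepsilon\big([z^0]_*+\|z^1\|_*+\|(z^2)^t\|_*\big).$$

◁ We estimate the three summands separately, normalizing each of them.

Let $z^1=\langle\pi(\cdot)\xi',\xi\rangle$ with unit vectors $\xi,\xi'$. Suppressing $\pi$, we have
$$\tau(\hat z^1\varphi)=z^1(\Gamma exf\Gamma')=\langle x\,f\Gamma'\xi',\,e\Gamma\xi\rangle.$$
By Proposition 1 and (8), the vectors $f\Gamma'\xi'$ and $e\Gamma\xi$ are within $5\varepsilon$ of $f\xi'$ and $e\xi$ in $L_2$. Hence the mean distance of the displayed number from $z^1(x)$ is at most $10\varepsilon+25\varepsilon^2+\varepsilon\le40\varepsilon$.

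For the other summands, put $\Phi=(\varphi(e_{pq}))\in M_k(A)$, so that $\tau(\hat z^j\varphi)=k^{-2}\hat z^j(\Phi)$. The matrix $(e_{pq})$ satisfies $[(e_{pq})]=\sqrt k$, and its transpose is unitary. Therefore
$$[\Phi]\le\varepsilon^{-2}\sqrt k,\qquad\|\Phi^t\|\le\varepsilon^{-2}.$$

Now use the descriptions of the dual norms. Passing from $z^0$ to $\hat z^0$ replaces each of the families $(\xi_{ij})$, $(\zeta_{ij})$ by $k^2$ bilinear Gaussian combinations of its members. Thus $\mathbb E[\hat z^0]_*\le k$. Likewise, each of the two families representing $(z^2)^t$ is replaced by $k$ linear Gaussian combinations, so $\mathbb E\|(\hat z^2)^t\|_*\le k$. Both $\mathbb E|\tau(\hat z^0\varphi)|$ and $\mathbb E|\tau(\hat z^2\varphi)|$ are therefore at most $\varepsilon^{-2}k^{-1/2}\le\varepsilon$. ▷

**Proposition 3.** *Let $Y\subseteq\mathcal B(H)$ be a quantum space and $T:A\to Y$ a contraction. Let $0<c\le1$ and $\varepsilon=c/(2000\kappa)$. Suppose that (7) holds, $\|x^t\|\le1$ and $\|Tx\|>c$.*

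*Then one of the matrices $x,x^t$ has the following property. If $\varphi$ is associated with it, for any admissible $D,D'$, there is a random operator $\psi:Y\to M_k$ such that, with probability at least $1/2$,*
$$\|\psi\|\le36\qquad\text{and}\qquad|\tau(\psi T\varphi)|\ge c/8.\tag{10}$$
*If $\|T\|_{cb}\le1$, then $\|\psi\|$ can be replaced by $\|\psi\|_{cb}$.*

◁ Take unit vectors $\zeta,\zeta'\in H^N$ with $|\langle(Tx)\zeta',\zeta\rangle|>c$. Let $Z,Z':\mathbb C^N\to H$ be the operators whose columns are the components of $\zeta,\zeta'$. Delete the $k$ largest singular values of $Z$ and of $Z'$. This multiplies $\zeta$ and $\zeta'$ by scalar projections of corank at most $k$. By (1) and (2), the inner product changes by at most $2\sqrt k\,\kappa\eta\le2\kappa\varepsilon^2$. Keeping the notation, we now have
$$\|Z\|_2,\|Z'\|_2\le1,\qquad\|Z\|,\|Z'\|\le k^{-1/2}.$$

Put $z_{ij}=\langle T(\cdot)\zeta'_j,\zeta_i\rangle$. Then
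$$r_2(z)\le\mathbb E\Big\|\sum\bar\omega_i\zeta_i\Big\|\Big\|\sum\omega'_j\zeta'_j\Big\|\le1.$$
By (3), $z=z^0+z^1+z^2$ with $[z^0]_*+\|z^1\|_*+\|(z^2)^t\|_*\le\kappa$. Since $|z^0(x)|\le\kappa\eta\le\kappa\varepsilon^2$, one of $|z^1(x)|$, $|z^2(x)|$ is at least $c/4$. If $\|T\|_{cb}\le1$, then $\|z\|_*\le1$, and we take $z^1=z$.

Suppose that $|z^1(x)|\ge c/4$. Associate $\varphi$ with $x$ and define
$$\psi(y)_{pq}=\langle y\,g_q'^*\zeta',\,g_p^*\zeta\rangle.$$
Then $\psi T=\hat z$. Also $\psi(y)=(ZG)^*y\,Z'G'$ for independent Gaussian matrices $G,G'$, so Chevet's inequality gives $\mathbb E\|\psi\|_{cb}\le8$. By Markov's inequality, $\mathbb P(\|\psi\|_{cb}>36)<1/4$. By Proposition 2,
$$\mathbb P\big(|\tau(\psi T\varphi)|<c/8\big)\le320\kappa\varepsilon/c<1/4.$$

Otherwise, apply the same argument to $x^t$ and to $z^t=(z^0)^t+(z^2)^t+(z^1)^t$. Here $\widehat{z^t}=\psi T$, where $\psi(y)$ is the transpose of $(ZG')^*y\,Z'G$ for independent Gaussian matrices $G,G'$. Transposition is an isometry of $M_k$, so again $\mathbb E\|\psi\|\le8$. ▷

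**Remark 1.** Compressing the matrix indices by Gaussian vectors is an idea borrowed from random coding for quantum channels; cf. [6]. The resolvents $a$ and $b$ make $\varphi$ bounded for every sample. The extra terms $D,D'$ will allow us to add infinitely many such operators.

## 2. Factorization of matrix algebras

We next pass from a large trace to invertibility. For $S:M_k\to M_k$ and isometries $u,v:\mathbb C^m\to\mathbb C^k$, define $S_{u,v}:M_m\to M_m$ by
$$S_{u,v}(y)=u^*S(uyv^*)v.$$

**Proposition 4.** *There is an absolute constant $C_0$ such that the following holds whenever $2m\le k$.*

(i) *If $u,v$ are independent and uniformly distributed, then*
$$\mathbb E\|S_{u,v}-\tau(S)\mathbf 1\|\le C_0\|S\|\sqrt{m/k}.$$
*Moreover, $\mathbb E\|u^*wv\|\le m\|w\|/\sqrt k$ for every $w\in M_k$.*

(ii) *There are $u,v$ with $\|S_{u,v}-\tau(S)\mathbf 1\|_{cb}\le C_0\|S\|_{cb}\sqrt{m/k}$.*

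◁ (i) The second assertion follows from $\mathbb E\|u^*wv\|_2^2=m^2k^{-2}\|w\|_2^2$.

For the first, subtract $\tau(S)\mathbf 1$ and normalize, so that $\tau(S)=0$ and $\|S\|\le1$. The Hilbert–Schmidt adjoint $S^\dagger$ is a contraction for the trace norm. For unit vectors $\xi,\zeta\in\mathbb C^m$, the functional $y\mapsto\langle S_{u,v}(y)\zeta,\xi\rangle$ has norm
$$F_{\xi,\zeta}(u,v)=\|u^*S^\dagger(u\xi\zeta^*v^*)v\|_1.$$
This function is $2$-Lipschitz in each of $u,v$ for the operator norm, and hence for the Hilbert–Schmidt norm.

To estimate its mean, put $s=u\xi$, $s'=v\zeta$ and $w=S^\dagger(ss'^*)$. Write $uu^*=ss^*+p$ and $vv^*=s's'^*+p'$. Then
$$F_{\xi,\zeta}\le|s^*ws'|+\|pw\|_1+\|wp'\|_1.$$
Conditionally on $s,s'$, the projections $p,p'$ have mean at most $m/k$, and $w$ is a fixed matrix of trace norm at most $1$. Expanding $w$ into rank-one matrices shows that each of the last two terms has mean at most $\sqrt{m/k}$. The function $s^*ws'$ is Lipschitz with an absolute constant and has mean $\overline{\tau(S)}=0$. By concentration, $\mathbb E|s^*ws'|=O(k^{-1/2})$. Thus $\mathbb EF_{\xi,\zeta}=O(\sqrt{m/k})$.

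The unit sphere of $\mathbb C^m$ has a $1/4$-net with at most $9^{2m}$ points, and $\|S_{u,v}\|$ is at most twice the maximum of $F_{\xi,\zeta}$ over pairs from this net. Concentration and the union bound show that this maximum also has mean $O(\sqrt{m/k})$.

(ii) Let $\|S\|_{cb}=1$. Write $S(y)=\sum a_iyb_i^*$ with $\sum a_ia_i^*\le1$ and $\sum b_ib_i^*\le1$. Split $a_i=\lambda_i1+a_i^0$ and $b_i=\mu_i1+b_i^0$ into scalar and traceless parts. Then
$$\tau(S)=\sum\lambda_i\bar\mu_i,\qquad\sum|\lambda_i|^2\le1,\qquad\sum\|a_i^0\|_2^2\le k,$$
and the same bounds hold for $\mu_i,b_i^0$.

For a random isometry $u':\mathbb C^{2m}\to\mathbb C^k$, each entry of $c_i=u'^*a_i^0u'$ has mean square at most $\|a_i^0\|_2^2/(k^2-1)$. So for some $u'$ the matrix $\sum c_ic_i^*$ has trace at most $8m^2/k$. At least $m$ of its eigenvalues are then at most $8m/k$. Restricting $u'$ to the span of $m$ corresponding eigenvectors, we get an isometry $u$ such that the matrices $a_i'=u^*a_i^0u$ satisfy $\sum a_i'a_i'^*\le8m/k$.

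Choose $v$ and $b_i'=v^*b_i^0v$ in the same way. Since $S_{u,v}(y)=\sum(\lambda_i+a_i')y(\mu_i+b_i')^*$, the cb-distance from $S_{u,v}$ to $\tau(S)\mathbf 1$ is at most $2\sqrt{8m/k}+8m/k$. ▷

**Definition 1.** For a bounded operator $T$ from $A$ into a quantum space, and $\eta>0$, put
$$\nu_T(\eta)=\sup\{\|Tx\|:\ N\in\mathbb N,\ x\in M_N(A),\ \|x\|\le1,\ \|x^t\|\le1,\ [x]\le\eta\}.$$

**Theorem 1.** *For every $c\in(0,1]$ there are $\theta,C>0$ with the following property. If $\|T\|\le1$ and $\nu_T(\eta)>c$, then $M_m$ factors through $T$ with constant $C$ for all $m\le\theta\eta^{-2}$. If $\|T\|_{cb}\le1$, it factors completely with constant $C$.*

◁ Take $\varepsilon$ as in Proposition 3 and $k=\lfloor\varepsilon^4\eta^{-2}\rfloor$. If $\theta$ is small enough in terms of $c$, then $1\le m\le\theta\eta^{-2}$ implies
$$k\ge\varepsilon^{-6}m\qquad\text{and}\qquad36\varepsilon^{-2}C_0\sqrt{m/k}\le c/16.$$
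Proposition 3, with $D=D'=0$, provides $\varphi,\psi$ satisfying (10). Apply Proposition 4 to $S=\psi T\varphi$, whose norm is at most $36\varepsilon^{-2}$. We obtain $u,v$ such that $S_{u,v}$ has an inverse of norm at most $16/c$. Put
$$U=\varphi(u\cdot v^*),\qquad V=S_{u,v}^{-1}\big(u^*\psi(\cdot)v\big).$$
Then $VTU=\mathbf 1$ and $\|U\|\|V\|\le576/(c\varepsilon^2)$. If $\|T\|_{cb}\le1$, the same argument works with cb-norms. ▷

The hypothesis of Theorem 1 can be checked on the adjoint.

**Proposition 5.** *Let $Y$ carry the maximal quantization, and let $J:S_1^N\to Y^*$ be a contraction with $\|T^*Jw\|\ge d\|w\|$ for all $w$, where $d>0$. Then $\nu_T(N^{-1/2})>d/2$.*

◁ Write $J=\psi^*$ for a contraction $\psi:Y\to M_N$. Let $z_{ij}\in A^*$ be the entries of $\psi T$. By (3) and (4),
$$[z]_*\ge r_1(z)\ge dN^{3/2}/\sqrt2.$$
Hence there is $x\in M_N(A)$ with $[x]\le N^{-1/2}$ and $|z(x)|>dN/2$. By (1), $\|x\|,\|x^t\|\le1$. Finally, $z(x)=\langle(\psi Tx)\Omega,\Omega\rangle$ for $\Omega=\sum e_i\otimes e_i\in\mathbb C^N\otimes\mathbb C^N$. Thus $\|Tx\|\ge\|\psi Tx\|>d/2$. ▷

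**Corollary 1.** *Let $E$ be a subspace of the predual of a von Neumann algebra, $K$-isomorphic to $S_1^N$. For every $m\le\theta(K)N$, the space $E$ contains a $C(K)$-isomorphic copy of $S_1^m$ which is $C(K)$-complemented in the whole predual.*

◁ Let $I$ be a contractive isomorphism of $S_1^N$ onto $E$ with $\|I^{-1}\|\le K$, regarded as a map into the predual. Proposition 5 and Theorem 1, applied to $T=I^*$, give $VI^*U=\mathbf 1_{M_m}$. Then $IV^*$ is the required embedding and $IV^*U^*$ is the required projection. ▷

**Remark 2.** For copies of $\ell_1^N$ in $L_1$, the corresponding statement goes back to Bourgain and to Johnson and Schechtman. See Bourgain and Tzafriri [2], whose restricted invertibility principle is the model for Proposition 4.

## 3. Factorization of $\mathcal K_0$ and $\mathcal B$

We come to the main theorem.

**Theorem 2.** *Let $A$ be a $C^*$-algebra, $Y$ a Banach space and $T:A\to Y$ a bounded operator. The following are equivalent:*

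(i) *$T^*$ preserves the $S_1^n$ uniformly;*

(ii) *$\inf_{\eta>0}\nu_T(\eta)>0$;*

(iii) *there are bounded operators $U:\mathcal K_0\to A$ and $V:Y\to\mathcal M$ such that $VTU$ is the natural inclusion.*

*If $Y$ is separable, these conditions hold if and only if $\mathcal K_0$ factors through $T$. If $A$ is a von Neumann algebra, they hold if and only if $\mathcal B$ factors through $T$.*

*Suppose, moreover, that $Y$ is a quantum space, $T$ is completely bounded, and* (ii) *holds for the given quantization. Then all these factorizations can be made with completely bounded operators.*

◁ Proposition 5 gives (i) ⇒ (ii). Each of the stated factorizations implies that all $M_n$ factor through $T$ with a common constant, and this gives (i) by duality.

It remains to construct the factorizations from (ii). We do this for an arbitrary quantization of $Y$. Assume that $\|T\|\le1$ (respectively, $\|T\|_{cb}\le1$) and that $\nu_T(\eta)>c$ for all $\eta$, where $0<c\le1$. Take $\varepsilon$ as in Proposition 3.

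*Step 1: adding the random operators.* Choose integers $k_n\ge\varepsilon^{-6}$ tending to infinity, and $\eta_n>0$ with $\sum k_n\eta_n^2\le\varepsilon^4$. For each $n$ take a matrix witnessing $\nu_T(\eta_n)>c$, and apply Proposition 3 to it. Use independent Gaussian vectors for different $n$, and put
$$D_n=Q_1+\dots+Q_{n-1},\qquad D'_n=Q'_1+\dots+Q'_{n-1}.$$
These elements are admissible by (6) and (8).

For each $n$, the resulting operators $\varphi_n,\psi_n$ satisfy (10) with probability at least $1/2$. By Fatou's lemma, there is a sample for which (10) holds for all $n$ in an infinite set $I_0$. Fix this sample.

Put $a_0=1$. Since $\varepsilon^2Q_n=a_n^{-1}-a_{n-1}^{-1}$, we have
$$a_{n-1}-a_n-\varepsilon^2a_nQ_na_n=(a_{n-1}-a_n)\,a_{n-1}^{-1}\,(a_{n-1}-a_n)\ge0.$$
Hence all partial sums of $\sum a_nQ_na_n$ are at most $\varepsilon^{-2}$. The same is true of $\sum b_nQ'_nb_n$. By (9), the formula
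$$\varphi\big((w_n)\big)=\sum_n\varphi_n(w_n)$$
defines an operator with $\|\varphi\|_{cb}\le\varepsilon^{-2}$ on the $c_0$-sum of the $M_{k_n}$. If $A$ is a von Neumann algebra, the series converges weak\* for every bounded sequence, and we take the $\ell_\infty$-sum as the domain, with the same bound.

*Step 2: making the composition almost diagonal.* We choose by induction infinite sets $I_0\supset I_1\supset\cdots$, numbers $n_m\in I_{m-1}$ with $n_m<\min I_m$, and isometries $u_m,v_m:\mathbb C^m\to\mathbb C^{k_{n_m}}$. Write
$$U_m=\varphi_{n_m}(u_m\cdot v_m^*),\qquad V_m=\tau(\psi_{n_m}T\varphi_{n_m})^{-1}\,u_m^*\psi_{n_m}(\cdot)v_m.$$
We require each of the following numbers to be at most $1/(6m)$:

- (a) $\|V_mTU_m-\mathbf 1\|$;
- (b) $\sum_{j<m}\|V_mTU_j\|$;
- (c) the norm of $V_mT\varphi$ on the sequences supported in $I_m$.

If $Y$ is separable, we fix a dense sequence $(y_j)$ and also require $\|V_my_j\|\le1/m$ for $j\le m$.

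Suppose that $m-1$ steps have been made. Condition (b) and the condition on the $y_j$ only ask that $V_m$ be small on a fixed finite-dimensional subspace of $Y$. The numbers $\|\psi_n\|$, $\|\varphi_n\|$ and $|\tau(\psi_nT\varphi_n)|^{-1}$ are bounded on $I_0$, and $k_n\to\infty$. So Proposition 4(i) provides these two conditions together with (a), once $n_m\in I_{m-1}$ is large enough.

Next, split $\{n\in I_{m-1}:n>n_m\}$ into infinitely many disjoint infinite sets. For a bounded functional on the domain of $\varphi$, the norms of its restrictions to the sequences supported in these sets have a finite sum. Applying this to the $m^2$ entries of $V_mT\varphi$, we see that one of the sets can serve as $I_m$ in (c).

*Step 3: conclusion.* Let $E=\mathcal K_0$, or $E=\mathcal M$ if $A$ is a von Neumann algebra. For $w\in E$, let $Uw$ be the image under $\varphi$ of the sequence that has $u_mw_mv_m^*$ in position $n_m$ and zeros elsewhere. Define $V:Y\to\mathcal M$ by $Vy=(V_my)_m$. Then $\|U\|_{cb}\le\varepsilon^{-2}$ and $\|V\|\le288/c$. In the completely bounded case, $\|V\|_{cb}\le288/c$.

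By (a)–(c), the $m$-th coordinate of $VTU-\mathbf 1$ has norm at most $1/(2m)$, and hence cb-norm at most $1/2$. Consequently $S=VTU$ maps $E$ into $E$, and $S-\mathbf 1$ maps $E$ into $\mathcal K_0$ with cb-norm at most $1/2$. Replacing $U$ by $US^{-1}$, we obtain (iii). If $Y$ is separable, then $V(Y)\subseteq\mathcal K_0$, so $\mathcal K_0$ factors through $T$.

If $A$ is a von Neumann algebra, we have shown that $\mathcal M$ factors through $T$. Taking upper left corners embeds $\mathcal B$ in $\mathcal M$ completely isometrically. By the Arveson–Wittstock theorem, this embedding has a completely contractive left inverse. Hence $\mathcal B$ factors through $T$. ▷

**Corollary 2.** (i) *A Banach quotient of a von Neumann algebra contains a complemented copy of $\mathcal B$ if and only if its dual contains the $S_1^n$ uniformly.*

(ii) *Let $T$ be a completely bounded operator from a von Neumann algebra to a $C^*$-algebra. If $\mathcal B$ factors through $T$, then it factors completely.*

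◁ For (i), apply Theorem 2 to the quotient map. For (ii), let $\nu_T^{\max}$ and $\nu_T$ refer to the maximal and the natural quantization of the target. By (2),
$$\nu_T^{\max}(\eta)\le\kappa\max\{\nu_T(\eta),\,\kappa\|T\|\eta\}.$$
So condition (ii) of the theorem passes from the first quantization to the second. ▷

**Remark 3.** The closest earlier result is that of Raynaud and Xu [16]. They show that a subspace of a noncommutative $L_p$-space containing the $S_p^n$ uniformly contains their $\ell_p$-sum, and that this sum is complemented if the given copies are uniformly complemented. Corollary 1 supplies the latter hypothesis for $p=1$. Theorem 2 works on the other side of the duality, where the copy has to be found in the algebra itself.

The failure of condition (ii) is a matricial form of Jarchow's criterion for weak compactness [8]. The choice of $I_m$ in Step 2 is a variant of Rosenthal's disjointification argument [19].

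## 4. Complemented subspaces and the extension property

**Definition 2.** For a nonzero quantum space $X$, let $h(X)\in[1,\infty]$ be the least constant such that $\|x\|\le h(X)[x]$ for all square matrices $x$ over $X$.

**Theorem 3.** *Let $X\ne0$ be the range of a projection $P$ on a $C^*$-algebra $A$, with $\|P\|\le\lambda$.*

(i) *The numbers $h(X)$ and $\alpha(X^*)$ are equivalent, with constants depending only on $\lambda$.*

(ii) *For all $m\le\theta(\lambda)\,\alpha(X^*)^2$, the space $M_m$ factors through $\mathbf 1_X$ with constant $C(\lambda)$. Conversely, if $M_m$ factors through $\mathbf 1_X$ with constant $C$, then $m\le2C^2\alpha(X^*)^2$.*

(iii) *If $X^*$ fails property $(\alpha)$, then $X$ contains a copy of $\mathcal K_0$, which can be taken complemented when $X$ is separable. If, in addition to the failure of $(\alpha)$, $A$ is a von Neumann algebra, then $X$ contains a complemented copy of $\mathcal B$.*

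*If $\|P\|_{cb}\le\lambda$, the factorizations, copies and projections obtained are completely bounded ones.*

◁ (i) The space $X^*$ is $\lambda$-isomorphic to $Z=P^*A^*$. If $z$ is a matrix over $Z$ and $x$ is a matrix over $A$, then (2) gives
$$|z(x)|=|z(Px)|\le[\![z]\!]_*\,h(X)\,[Px]\le\kappa\lambda\,h(X)\,[\![z]\!]_*\,[x].$$
By (3), $\alpha(Z)\le\kappa^2\lambda\,h(X)$.

Conversely, let $x$ be a matrix over $X$, and let $\|z\|_*\le1$. Then $r_2(z)\le1$, and
$$|z(x)|=|(P^*z)(x)|\le\kappa\,r_1(P^*z)\,[x]\le\kappa\lambda\,\alpha(Z)\,[x].$$
Hence $h(X)\le\kappa\lambda\,\alpha(Z)$.

(ii), (iii) Give $X$ the quantization inherited from $A$, and put $T=P/\lambda:A\to X$. Suppose that $h(X)>1/\eta$. Transposing and normalizing if necessary, we find a matrix $x$ over $X$ with $\|x^t\|\le\|x\|=1$ and $[x]\le\eta$. Thus $\nu_T(\eta)\ge1/\lambda$. In view of (i), Theorems 1 and 2 now give the factorizations. The converse assertion in (ii) follows from $\alpha(S_1^m)\le C\alpha(X^*)$ and (4). ▷

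**Corollary 3.** *A complemented subspace of $\mathcal B$ is isomorphic to $\mathcal B$ if and only if its dual fails property $(\alpha)$. For a completely complemented subspace, the isomorphism can be taken complete.*

◁ Necessity follows from (4). For sufficiency, put $W=\ell_\infty(\mathcal B)$. The spaces $W$ and $\mathcal B$ are completely complemented in each other, and $W=\ell_\infty(W)$ completely isometrically. By Pełczyński's decomposition method, a complemented subspace of $\mathcal B$ which contains a complemented copy of $\mathcal B$ is isomorphic to $W$; the same holds in the completely bounded setting. This applies to $\mathcal B$ itself and, by Theorem 3, to the given subspace. ▷

Call a quantum space $X$ *topologically injective* if every completely bounded operator from a subspace of a quantum space into $X$ has a completely bounded extension. By the Arveson–Wittstock theorem, a space $X\subseteq\mathcal B(H)$ has this property exactly when it is completely complemented. Let $d_n(X)$ be the infimum of $\|J\|_{cb}\|J^{-1}\|_{cb}$ over all embeddings $J:M_n\to X$.

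**Theorem 4.** *For a topologically injective quantum space $X$, the following are equivalent:*

(i) *$X$ contains a completely isomorphic copy of $\mathcal B$;*

(ii) *as a Banach space, $X$ contains a complemented copy of $\mathcal B$;*

(iii) *$X^*$ fails property $(\alpha)$;*

(iv) *$\inf_n d_n(X)/\sqrt n=0$.*

*If $X$ acts on a separable Hilbert space, these conditions hold if and only if $X$ is completely isomorphic to $\mathcal B$.*

◁ The Arveson–Wittstock theorem gives (i) ⇒ (ii), formula (4) gives (ii) ⇒ (iii), and Theorem 3 gives (iii) ⇒ (i). Clearly (i) implies (iv).

The matrix $x=(e_{ij})\in M_n(M_n)$ has $\|x\|=n$ and $[x]=\sqrt n$. Therefore $h(X)\ge\sqrt n/d_n(X)$, and (iv) implies (iii) by Theorem 3(i). The last assertion is Corollary 3. ▷

The order $\sqrt n$ in (iv) is sharp. Let $X$ be the $\ell_\infty$-sum of countably many separable column Hilbert spaces. Then $X$ is injective and $h(X)=1$, whereas splitting a matrix into its columns shows that $d_n(X)\le\sqrt n$.

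Our last consequence concerns Rosenthal's *complete separable extension property* [20], in which extensions are required only from subspaces of separable quantum spaces.

**Corollary 4.** *If a separable quantum space $X$ has the complete separable extension property, then $h(X)<\infty$ and $X^*$ has property $(\alpha)$.*

◁ The space $X$ is completely complemented in a separable $C^*$-algebra. If $h(X)=\infty$, Theorem 3 provides a completely complemented copy of $\mathcal K_0$ in $X$. This copy inherits the extension property. But $\mathcal K_0$ does not have that property, by a theorem of Kirchberg; see [21]. ▷

**Remark 4.** Corollary 3 is an analogue of Lindenstrauss's theorem that every infinite-dimensional complemented subspace of $\ell_\infty$ is isomorphic to $\ell_\infty$. Since $(\alpha)$ passes to direct sums, it contains Blower's theorem that $\mathcal B$ is primary [1]. Complete isomorphisms with $\mathcal B$ were obtained for *isometrically* injective von Neumann algebras, operator systems and operator spaces in [3], [17] and [18], by means of their algebraic structure.

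Neither complementation in Theorem 3 nor injectivity in Theorem 4 can be dropped. For $1<p<2$, the Schatten class $S_p$ fails $(\alpha)$ and embeds in the predual of a von Neumann algebra [9]. Hence Theorem 3(iii) does not extend to quotients. The free group factors are isomorphic to $\mathcal B$ as Banach spaces [15], but not completely isomorphic to it.

**Remark 5.** We have not described the spaces with $h(X)<\infty$. In particular, our results do not decide Rosenthal's question [20] whether every separable space with the complete separable extension property embeds completely isomorphically in a $c_0$-sum of row and column Hilbert spaces. Corollary 4 proves an inequality that a positive answer would imply. Nor do they determine the quantum structure of a reflexive topologically injective space, which is isomorphic to a Hilbert space by Pisier's theorem [14].
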